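\documentclass[conference,a4paper]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ent}{\mathsf{H}}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title{Bounds and Constructions for Binary Linear Locally Repairable Codes beyond Sphere Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a binary linear $[n,k,d]$ locally repairable code (LRC) with fixed distance $d$ and fixed locality $r\ge2$, the sphere-packing and Johnson-type bounds force $k$ to lie about $\lfloor\frac{d-1}{4}\rfloor\log_2 n$ below $\frac{rn}{r+1}$. We prove two explicit upper bounds on $k$, both valid for arbitrary local repair groups. The first extends the bound of Wang, Zhang and Lin so that it has this coefficient of $\log_2 n$ for every $d\ge5$. The second, proved by the polynomial method, has a strictly larger coefficient whenever $d\ge7$ and $d\equiv0,3\pmod 4$. For $d=7,8$ the new coefficient is $1/(\log_23-\frac23)=1.0889\ldots$, and we construct codes with $r=2,3$ that attain it. For these parameters the largest dimension is thus determined up to $O(\sqrt{\log n})$.
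\end{abstract}

\section{Introduction}
Locally repairable codes (LRCs) allow a storage system to rebuild a lost symbol from a few surviving ones \cite{GHSY}. A binary linear $[n,k,d]$ code has locality $r$ if every coordinate lies in the support of a dual codeword of weight at most $r+1$. Such dual codewords are called local parity checks. At least $\frac{n}{r+1}$ independent ones are needed, so the quantity
\begin{equation*}
\Delta=\frac{rn}{r+1}-k
\end{equation*}
is nonnegative. It measures the redundancy that is paid for the distance on top of the locality. We are interested in its growth when $d$ and $r$ are fixed and $n$ is large.

In this regime the bound of Cadambe and Mazumdar \cite{CM} forces only a bounded value of $\Delta$. Wang, Zhang and Lin \cite{WZL} introduced a sphere-packing argument inside the space defined by the local checks. Their main explicit result is that
\begin{equation}\label{eqWZL}
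k\le\frac{rn}{r+1}-\min\Bigl\{\log_2\bigl(1+\frac{rn}{2}\bigr),\frac{rn}{(r+1)(r+2)}\Bigr\}
\end{equation}
for $d\ge5$ and $2\le r\le\frac n2-2$. For $d=6$ this is attained by infinite families of codes \cite{GC,WZL,MG}. For disjoint repair groups their argument gives
\begin{equation}\label{eqOld}
\Delta\ge\Bigl\lfloor\frac{d-1}{4}\Bigr\rfloor\log_2n-O(1).
\end{equation}
For arbitrary groups it leads to an optimization problem, and \cite{WZL} leaves open an explicit bound that benefits from $d\ge9$. The journal version \cite{WZL2} adds an explicit sphere-packing bound for $r=2$.

Ma and Ge \cite{MG} then proved a Johnson-type bound for disjoint groups and $4\mid d$, which Jin and Fu \cite{JF} recently sharpened for $r=2$. These results improve the additive constant in \eqref{eqOld} but not the coefficient of $\log_2n$. Linear programming bounds for concrete parameters are developed in \cite{ABHMT,GJR,LWX}, and bounds for distance proportional to $n$ in \cite{Roth}.

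On the side of constructions, the coefficient $2$ is attained for $d=10$ and $r=2$ \cite{GC}. For $d=8$, the general construction of \cite{MG} has coefficient $3$. Concatenating a linear code of distance four with a single parity-check code reduces this to $3/2$, or slightly less for special alphabets (see \cite{YD} for the outer codes).

We know of no earlier bound for binary linear LRCs whose coefficient exceeds that in \eqref{eqOld}, and of no value of $r\ge2$ for which the true coefficient at $d=8$ had been determined.

\subsection{Main Idea and Contribution}
Let $m\ge1$ be an integer. Sphere packing uses the fact that two vectors of weight $2m$ which satisfy the local checks have different syndromes when $d>4m$. If $d\ge4m+3$, more is true: their syndromes differ by the syndrome of a vector of weight two only if the vectors themselves differ by that vector. We take a polynomial of low degree that is supported on syndromes of weight-two vectors, and evaluate it at sums of two syndromes of weight-$2m$ vectors. The distance makes the resulting matrix block diagonal of large rank, while the degree keeps its rank small.

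Firstly, we give an explicit sphere-packing bound for all $d\ge5$ and arbitrary repair groups (Theorem~\ref{thmSP}). This step is an elementary continuation of \cite{WZL}.

Secondly, for $d\ge4m+3$ and every $r\ge2$ we prove our main result (Theorem~\ref{thmMain}), an explicit bound which implies
\begin{equation*}
\Delta\ge c_m\log_2(rn)-O(1),\qquad c_m>m.
\end{equation*}
Here $c_1=1.0889\ldots$, $c_2=2.017\ldots$ and $c_3=3.008\ldots$. Thus the coefficient in \eqref{eqOld} is not the true one for any $d\ge7$ with $d\equiv0,3\pmod4$.

Thirdly, we show that $c_1$ is the exact coefficient for $d\in\{7,8\}$ and $r\in\{2,3\}$ (Theorem~\ref{thmOpt}).

The polynomial method that we use is due to Croot, Lev and Pach \cite{CLP} and to Ellenberg and Gijswijt \cite{EG}. For $m=1$ and groups of size three, our rank inequality is essentially the bound on tri-colored sum-free sets of Blasiak et al.\ \cite{BCC}. Our construction relies on the matching sets of Kleinberg, Sawin and Speyer \cite{KSS}. Related sets were used by Gopi, Guruswami and Yekhanin \cite{GGY} to study the field size of maximally recoverable LRCs. Yekhanin \cite{Yek} points out that \cite{EG} improves the Hamming bound for nonbinary linear codes of distance four. Bennett \cite{Ben} applied the method to higher distances, where his bounds were superseded by the counting argument of Tait and Won \cite{TW}. Our contributions are the unbalanced rank argument, which beats counting for every $m$, its application to LRCs with overlapping groups, and the matching codes.

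\subsection{Organization}
Section II recalls the $\mathcal L$-space and proves the first bound. Section III proves the main bound and compares it with earlier ones. The construction is in Section IV, and Section V lists what remains open.

\section{The $\mathcal L$-Space and Private Coordinates}
We write $\vec e_\alpha$ for the $\alpha$-th unit vector. Throughout, $\mathcal C$ is a binary linear $[n,k,d]$ LRC with locality $r\ge2$, and
\begin{equation*}
\nu=\frac{n}{r+1},
\end{equation*}
which need not be an integer. The notion of an $\mathcal L$-space below is from \cite{WZL}.

\begin{definition}
Fix local parity checks $\vec h_1,\dots,\vec h_l$ of $\mathcal C$ whose supports cover all coordinates, and such that no proper subfamily does so. The $\mathcal L$-space $\mathcal V\subseteq\F_2^n$ consists of the vectors orthogonal to $\vec h_1,\dots,\vec h_l$. A coordinate is private to $\vec h_j$ if it lies in the support of $\vec h_j$ and of no other $\vec h_i$. The set of these coordinates is denoted by $P_j$.
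\end{definition}

The sets $P_j$ are disjoint, and $\mathcal C\subseteq\mathcal V$. Put
\begin{equation*}
\tau=l-\nu\ge0,\qquad s=\dim\mathcal V-k\ge0,
\end{equation*}
and fix a linear map $\sigma:\mathcal V\to\F_2^s$ with kernel $\mathcal C$. We call $\sigma(\vec v)$ the syndrome of $\vec v$. The next lemma restates the counting in \cite{WZL} in the form we need.

\begin{lemma}\label{lemPrivate}
The following hold.
\begin{itemize}
\item[(i)] $\Delta=\tau+s$.
\item[(ii)] $\vec e_\alpha+\vec e_\beta\in\mathcal V$ whenever $\alpha$ and $\beta$ lie in the same $P_j$.
\item[(iii)] $\sum_{j=1}^l(r+1-|P_j|)\le2(r+1)\tau$.
\end{itemize}
\end{lemma}
\begin{proof}
By minimality each $P_j$ is nonempty, so the checks are linearly independent. Hence $s=n-l-k$, which is (i). Statement (ii) is immediate from the definition. Let $N=\sum_j|P_j|$. The other $n-N$ coordinates are each covered at least twice, so $l(r+1)\ge N+2(n-N)$. Therefore
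$l(r+1)-N\le2(l(r+1)-n)=2(r+1)\tau$.
\end{proof}

So overlaps destroy only a number of private coordinates proportional to $\tau$, and $\tau$ is itself a part of $\Delta$. In both of our bounds this trade-off is handled by the inequality
\begin{equation}\label{eqElem}
1-x\ge2^{-2x}\qquad(0\le x\le\tfrac12),
\end{equation}
which holds because the right side is convex and the two sides agree at the endpoints.

\subsection{Sphere-Packing Bound for Arbitrary Repair Groups}
For real $\nu$, let $\binom\nu m=\nu(\nu-1)\cdots(\nu-m+1)/m!$.

\begin{theorem}\label{thmSP}
Let $m\ge1$. For any binary linear $[n,k,d]$ LRC with locality $r\ge2$ such that $d\ge4m+1$ and $\nu\ge7m-1$,
\begin{equation}\label{eqSP}
k\le\frac{rn}{r+1}-\min\Bigl\{\log_2(1+Q),\frac{\nu-m+1}{6}\Bigr\},
\end{equation}
where $Q=\binom\nu m\binom{r+1}{2}^m$.
\end{theorem}
\begin{proof}
Let $\nu'=\nu-m+1$, so that $\nu'\ge6m$. If $\tau\ge\nu'/6$, the claim follows from Lemma~\ref{lemPrivate}(i). Assume $\tau<\nu'/6$.

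Removing one point from a set of at most $r+1$ points destroys at most $r$ pairs. By Lemma~\ref{lemPrivate}(iii),
\begin{align*}
\sum_{j=1}^l\binom{|P_j|}{2}&\ge l\binom{r+1}{2}-2r(r+1)\tau\\
&=\binom{r+1}{2}(\nu-3\tau).
\end{align*}
Choose $m$ pairs one after another, each inside a different $P_j$. After $i\le m-1$ choices, the number of available pairs is at least
\begin{equation*}
\binom{r+1}{2}(\nu-3\tau-i)\ge\binom{r+1}{2}(\nu-i)\Bigl(1-\frac{3\tau}{\nu'}\Bigr).
\end{equation*}
Each union of $m$ such pairs arises from $m!$ orders, and by Lemma~\ref{lemPrivate}(ii) it is the support of a vector in $\mathcal V$. By \eqref{eqElem}, the number of vectors of weight $2m$ in $\mathcal V$ is therefore at least
\begin{equation*}
Q\Bigl(1-\frac{3\tau}{\nu'}\Bigr)^m\ge Q\,2^{-6m\tau/\nu'}\ge Q\,2^{-\tau}.
\end{equation*}
Since $d>4m$, these vectors and $\vec0$ have distinct syndromes. Thus $2^s\ge2^{-\tau}(1+Q)$, that is, $\Delta\ge\log_2(1+Q)$.
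\end{proof}

For $m=1$ we have $Q=\frac{rn}{2}$, and the logarithmic term is that of \eqref{eqWZL}. For larger $m$ the gain is visible at moderate lengths. For example, if $n=1000$, $r=3$ and $d=9$, then \eqref{eqWZL} gives $k\le739$, while \eqref{eqSP} gives $k\le729$.

\section{Upper Bound beyond Sphere Packing}
Let $B(s,u)=\sum_{0\le i\le u}\binom si$. Every function $f:\F_2^s\to\F_2$ is given by a unique multilinear polynomial, whose degree is called the degree of $f$. We need two known facts about ranks. The first is the lemma of Croot, Lev and Pach \cite{CLP}, in the form used in \cite{EG}.

\begin{lemma}\label{lemCLP}
If $f:\F_2^s\to\F_2$ has degree at most $\delta$, then any matrix of the form $\bigl(f(\vec\xi_i+\vec\eta_j)\bigr)_{i,j}$, with $\vec\xi_i,\vec\eta_j\in\F_2^s$, has rank at most $2B(s,\lfloor\delta/2\rfloor)$.
\end{lemma}
\begin{proof}
Each monomial of $f(\vec\xi+\vec\eta)$ is multilinear, and has degree at most $\lfloor\delta/2\rfloor$ in $\vec\xi$ or in $\vec\eta$. Collect the monomials according to such a factor of low degree. This writes $f(\vec\xi+\vec\eta)$ as a sum of at most $2B(s,\lfloor\delta/2\rfloor)$ products of a function of $\vec\xi$ and a function of $\vec\eta$.
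\end{proof}

The second is a special case of a theorem of Meshulam \cite{Mes}. His argument is reproduced in Appendix~\ref{appA}.

\begin{lemma}\label{lemMes}
A $D$-dimensional linear space of block diagonal binary matrices with blocks of size $b\times b$ contains a matrix of rank at least $D/b$.
\end{lemma}

The following inequality takes the place of the sphere-packing bound in $\mathcal V$.

\begin{proposition}\label{propRank}
Let $m,b\ge1$ and $d\ge4m+3$. Suppose that $g\ge m$ of the sets $P_j$ have at least $3b$ elements. Then for every integer $0\le u<s$,
\begin{multline}\label{eqRank}
b^{2m-2}\binom{g-1}{m-1}\bigl(gb^2-B(s,u)\bigr)\\
\le2B\Bigl(s,\Bigl\lfloor\frac{s-u-1}{2}\Bigr\rfloor\Bigr).
\end{multline}
\end{proposition}
\begin{proof}
Let these sets be $P_1,\dots,P_g$. In each $P_i$ choose disjoint subsets $G_i^0,G_i^1,G_i^2$ of size $b$, and put
\begin{equation*}
Z_i=\{\vec e_\beta+\vec e_\gamma:\beta\in G_i^1,\ \gamma\in G_i^2\},\qquad Z=\bigcup_{i=1}^gZ_i.
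\end{equation*}
Then $Z\subseteq\mathcal V$, and $\sigma$ is injective on $Z$ because $d>4$.

Firstly, we choose a polynomial. The functions $\F_2^s\to\F_2$ that vanish outside $\sigma(Z)$ form a space of dimension $gb^2$. There are $B(s,u)$ multilinear monomials of degree at least $s-u$. Hence those of these functions that have degree at most $s-u-1$ form a space $\mathcal F$ with
\begin{equation*}
\dim\mathcal F\ge gb^2-B(s,u).
\end{equation*}
For $f\in\mathcal F$ define the $b\times b$ matrices
\begin{equation*}
F_i=\bigl(f(\sigma(\vec e_\beta+\vec e_\gamma))\bigr)_{\beta\in G_i^1,\,\gamma\in G_i^2},\qquad1\le i\le g.
\end{equation*}
The map $f\mapsto\operatorname{diag}(F_1,\dots,F_g)$ is linear and injective. By Lemma~\ref{lemMes} we can fix $f\in\mathcal F$ with
\begin{equation}\label{eqF}
b\sum_{i=1}^g\rank F_i\ge gb^2-B(s,u).
\end{equation}

Secondly, we define a matrix. Let $Y_i$ be the set of sums of $m-1$ vectors taken from $m-1$ different sets $Z_j$ with $j\ne i$. In particular $Y_i=\{\vec0\}$ if $m=1$. In all cases
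\begin{equation*}
|Y_i|=b^{2m-2}\binom{g-1}{m-1}.
\end{equation*}
The rows of the matrix $M$ are indexed by the tuples $(i,\alpha,\vec y,\beta)$ with $\alpha\in G_i^0$, $\vec y\in Y_i$ and $\beta\in G_i^1$. Its columns are indexed by the tuples $(i',\alpha',\vec y',\gamma)$ with $\alpha'\in G_{i'}^0$, $\vec y'\in Y_{i'}$ and $\gamma\in G_{i'}^2$. To such a row and column we attach the vectors
\begin{equation*}
\vec x=\vec e_\alpha+\vec e_\beta+\vec y,\qquad
\vec x'=\vec e_{\alpha'}+\vec e_\gamma+\vec y',
\end{equation*}
which lie in $\mathcal V$ and have weight $2m$. The corresponding entry of $M$ is $f(\sigma(\vec x)+\sigma(\vec x'))$. By Lemma~\ref{lemCLP}, $\rank M$ is at most the right side of \eqref{eqRank}.

It remains to compute $\rank M$. Suppose that the above entry is nonzero. Then $\sigma(\vec x+\vec x')=\sigma(\vec z)$ for some $\vec z\in Z$. So $\vec x+\vec x'+\vec z$ is a codeword of weight at most $4m+2<d$, and therefore
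\begin{equation*}
\vec x+\vec x'=\vec z.
\end{equation*}
The vectors $\vec e_\beta,\vec e_\gamma,\vec y,\vec y',\vec z$ vanish on $\bigcup_jG_j^0$. It follows that $\alpha=\alpha'$, and hence $i=i'$. Now $\vec y$ and $\vec y'$ both vanish on $P_i$, so the restriction of $\vec z$ to $P_i$ is $\vec e_\beta+\vec e_\gamma$. Since $\vec z$ has weight two, we get $\vec z=\vec e_\beta+\vec e_\gamma$ and $\vec y=\vec y'$.

Conversely, if $(i,\alpha,\vec y)=(i',\alpha',\vec y')$, then the entry equals $f(\sigma(\vec e_\beta+\vec e_\gamma))$. Thus $M$ is block diagonal, with one copy of $F_i$ for each triple $(i,\alpha,\vec y)$, and
\begin{equation*}
\rank M=b^{2m-2}\binom{g-1}{m-1}\cdot b\sum_{i=1}^g\rank F_i.
\end{equation*}
Together with \eqref{eqF} this proves \eqref{eqRank}.
\end{proof}

To make \eqref{eqRank} explicit, we choose $u$ so that $B(s,u)$ is about $gb^2$ and the right side is about its $m$-th power.

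\subsection{Explicit Bound for $d\ge4m+3$}
Let $\ent(p)=-p\log_2p-(1-p)\log_2(1-p)$. On $[0,\frac13]$ the function $\ent(\frac{1-p}{2})$ decreases from $1$ to $\ent(\frac13)$, while $m\ent(p)$ increases from $0$ to $m\ent(\frac13)$. So there is a unique $p_m\in(0,\frac13]$ with
\begin{equation}\label{eqpm}
\ent\Bigl(\frac{1-p_m}{2}\Bigr)=m\,\ent(p_m).
\end{equation}
Define $c_m=1/\ent(p_m)$. Since $c_m=m/\ent(\frac{1-p_m}{2})$, we have
\begin{equation}\label{eqcm}
m<c_m\le m/\ent(\tfrac13)<1.09\,m.
\end{equation}
In particular, $p_1=\frac13$ and $c_1=1/(\log_23-\frac23)$.

\begin{theorem}\label{thmMain}
Let $m\ge1$. For any binary linear $[n,k,d]$ LRC with locality $r\ge2$ such that $d\ge4m+3$ and $n\ge11m(r+1)$,
\begin{equation}\label{eqMain}
k\le\frac{rn}{r+1}-\min\Bigl\{c_m\log_2\frac{rn}{42(m+2)},\frac{n}{10(r+1)}\Bigr\}.
\end{equation}
\end{theorem}
\begin{proof}
If $\tau\ge\nu/10$, the claim follows from Lemma~\ref{lemPrivate}(i). Assume $\tau<\nu/10$, and let $b=\lceil r/6\rceil$. Then
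\begin{equation*}
3b-1\le\tfrac23(r+1).
\end{equation*}
Indeed, $b=1$ for $2\le r\le6$, and $3b-1\le\frac{r+3}{2}\le\frac23(r+1)$ for $r\ge7$. So an index $j$ with $|P_j|<3b$ contributes at least $\frac{r+1}{3}$ to the sum in Lemma~\ref{lemPrivate}(iii), and there are at most $6\tau$ such indices. The number $g$ of remaining indices satisfies
\begin{equation}\label{eqg}
g\ge\nu-5\tau\ge\nu\,2^{-10\tau/\nu}\ge\nu/2\ge m,
\end{equation}
where the second step uses \eqref{eqElem}. Also $s\ge1$, since $\mathcal V$ contains a vector of weight two and $\mathcal C$ does not.

Put $T=gb^2$ and $X=2^{s/c_m}$. We claim that
\begin{equation}\label{eqT}
T\le(m+2)X.
\end{equation}
Apply Proposition~\ref{propRank} with $u=\lfloor p_ms\rfloor$, so that $\frac{s-u-1}{2}\le\frac{1-p_m}{2}s$. The standard estimate $B(s,\lambda s)\le2^{\ent(\lambda)s}$ for $\lambda\le\frac12$, combined with \eqref{eqpm}, gives
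\begin{equation*}
B(s,u)\le X,\qquad B\Bigl(s,\Bigl\lfloor\frac{s-u-1}{2}\Bigr\rfloor\Bigr)\le X^m.
\end{equation*}
Since $g\ge m$, we also have
\begin{equation*}
\binom{g-1}{m-1}=\prod_{i=1}^{m-1}\frac{g-i}{m-i}\ge\Bigl(\frac gm\Bigr)^{m-1}.
\end{equation*}
If \eqref{eqT} failed, the left side of \eqref{eqRank} would be at least
\begin{equation*}
(T/m)^{m-1}(T-X)>X^{m-1}\cdot2X,
\end{equation*}
whereas the right side is at most $2X^m$. This proves the claim.

From \eqref{eqT} and \eqref{eqg} we obtain
\begin{equation*}
s\ge c_m\log_2\frac{\nu b^2}{m+2}-\frac{10c_m}{\nu}\,\tau.
\end{equation*}
By \eqref{eqcm} we have $10c_m<11m\le\nu$, and so
\begin{equation*}
\Delta=\tau+s\ge c_m\log_2\frac{\nu b^2}{m+2}.
\end{equation*}
Finally, $r\le6b$ and $r+1\le7b$ give $\nu b^2\ge rn/42$.
\end{proof}

For fixed $d$ and $r$, the minima in \eqref{eqSP} and \eqref{eqMain} are given by the logarithmic terms once $n$ is large. Table~\ref{tabC} compares the resulting coefficients of $\log_2n$. We have not optimized the constants in \eqref{eqMain}, and it overtakes the Johnson-type bounds only for very long codes. The assumption $r\ge2$ is necessary: repeating every symbol of an extended BCH code of distance $2m+2$ gives $r=1$, $d\ge4m+4$ and $\Delta=m\log_2n+O(1)$.

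\renewcommand{\arraystretch}{1.2}
\begin{table}[!htb]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$d$ & $7,8$ & $9,10$ & $11,12$ & $13,14$ & $15,16$\\ \hline
The bound \eqref{eqWZL} & $1$ & $1$ & $1$ & $1$ & $1$\\
Disjoint groups \cite{WZL,MG} & $1$ & $2$ & $2$ & $3$ & $3$\\
Theorems \ref{thmSP}, \ref{thmMain} & $1.088$ & $2$ & $2.017$ & $3$ & $3.008$\\ \hline
\end{tabular}
\caption{Coefficient of $\log_2n$ in lower bounds on $\Delta$ (truncated).}
\label{tabC}
\end{table}
\renewcommand{\arraystretch}{1}

Linearity is essential in Theorem~\ref{thmMain}. For every fixed $q$, Yekhanin \cite[Theorem~1.1]{Yek} constructs nonlinear $q$-ary codes of length $N$ and distance four with at least $q^N/(Ne^{O(\sqrt{\log N})})$ words. Take $q=2^r$ and identify the symbols with the even-weight words of length $r+1$. The result is a binary code of length $n=(r+1)N$ and distance at least $8$ that satisfies $N$ disjoint local parity checks. The binary logarithm of its size is at least $\frac{rn}{r+1}-\log_2n-O(\sqrt{\log n})$. Hence at $d=8$ no packing or linear programming bound that also applies to such nonlinear codes can have a coefficient larger than $1$.

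The same identification turns Theorem~\ref{thmMain} into a statement about codes without locality.

\begin{corollary}\label{corAdd}
Fix $q=2^a\ge4$ and $m\ge1$. An additive code, and in particular a linear code, of length $N$ and distance at least $2m+2$ over $\F_q$ has $O(q^N/N^{c_m})$ words.
\end{corollary}
\begin{proof}
Concatenate with the binary $[a+1,a,2]$ code. This gives a binary linear LRC of the same size, with length $(a+1)N$, locality $a$ and distance at least $4m+4$. Now apply Theorem~\ref{thmMain}.
\end{proof}

The Hamming bound gives only $O(q^N/N^m)$ here. For $m=1$ an improvement of this kind already follows from \cite{EG,BCC}. We have not found one in the literature for $m\ge2$.

\section{Construction Attaining the New Coefficient}
In this section we construct LRCs with $d\ge8$ and $r\in\{2,3\}$ for which $\Delta=(c_1+o(1))\log_2n$.

A \emph{tri-colored sum-free set} of size $l$ in $\F_2^t$ is a family of triples $(\vec u_i,\vec v_i,\vec w_i)$, $1\le i\le l$, of vectors in $\F_2^t$ such that
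\begin{equation}\label{eqTri}
\vec u_{i_1}+\vec v_{i_2}+\vec w_{i_3}=\vec0\iff i_1=i_2=i_3.
\end{equation}
Any subfamily is again such a set. The $\vec u_i$ are distinct, because $\vec u_i=\vec u_j$ gives $\vec u_j+\vec v_i+\vec w_i=\vec0$. The same holds for the $\vec v_i$ and for the $\vec w_i$. We use the binary case of the theorem of Kleinberg, Sawin and Speyer, whose method goes back to Coppersmith and Winograd \cite{CW}.

\begin{lemma}[\cite{KSS}, together with \cite{Peb}]\label{lemKSS}
For all sufficiently large $t$, there is a tri-colored sum-free set in $\F_2^t$ of size at least $(3/2^{2/3})^t\,2^{-O(\sqrt t)}=2^{t/c_1-O(\sqrt t)}$.
\end{lemma}

Condition \eqref{eqTri} says nothing about sums such as $\vec u_{i_1}+\vec u_{i_2}+\vec v_{i_3}$. We exclude these with three additional parity checks.

\begin{construction}\label{cons}
Given a tri-colored sum-free set of size $l$ in $\F_2^t$, let $\mathcal C_3$ be the binary code of length $4l$ with parity check matrix
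\begin{equation*}
H=\begin{pmatrix}L_1&L_2&\cdots&L_l\\H_1&H_2&\cdots&H_l\end{pmatrix},\quad
H_i=\begin{pmatrix}\vec0&\vec u_i&\vec v_i&\vec w_i\\0&1&0&0\\0&0&1&0\\0&0&0&1\end{pmatrix}.
\end{equation*}
Here $L_i$ is the $l\times4$ matrix with ones in row $i$ and zeros elsewhere. Let $\mathcal C_2$ be the code of length $3l$ obtained by deleting the last column of each of the $l$ blocks of $H$.
\end{construction}

\begin{example}
Let $\F_4=\{0,1,\omega,\omega^2\}$ and identify $\F_4^2$ with $\F_2^4$. For $x,y,z\in\{0,1\}$, the sum $x+\omega y+\omega^2z$ vanishes only if $x=y=z$. Hence the four triples $(\vec x,\omega\vec x,\omega^2\vec x)$ with $\vec x\in\{0,1\}^2$ form a tri-colored sum-free set with $l=t=4$. The matrix $H$ has $11$ rows and $16$ columns. By the next proposition, $\mathcal C_3$ has locality $3$, $k\ge5$ and $d\ge8$. The Griesmer bound shows that $k=5$ is the largest possible dimension for $n=16$ and $d\ge8$.
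\end{example}

\begin{proposition}\label{propCons}
For $r\in\{2,3\}$, the code $\mathcal C_r$ is a binary linear LRC with locality $r$, $n=(r+1)l$, $k\ge\frac{rn}{r+1}-t-r$ and $d\ge8$.
\end{proposition}
\begin{proof}
The first $l$ rows give the locality. Counting the nonzero rows gives the bound on $k$. Since $\mathcal C_2$ is a shortening of $\mathcal C_3$, it suffices to bound the distance of $\mathcal C_3$.

Label the four columns of each block by $0,1,2,3$. A codeword has even weight in each block, and so it has even total weight. Suppose that $\vec c$ is a nonzero codeword of weight at most $6$. By the last three rows of $H$, each of the labels $1,2,3$ occurs an even number of times in the support of $\vec c$. As the total weight is even, so does the label $0$.

If $\vec c$ had weight $4$ in some block, it would have at most two other nonzero entries, and some label would occur exactly once. Hence $\vec c$ has weight $2$ in each of its nonzero blocks. View each such block as an edge on the vertex set $\{0,1,2,3\}$. We obtain a nonempty loopless multigraph with at most three edges, coming from different blocks, in which all degrees are even. It is therefore a double edge or a triangle.

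Since $\vec u_i+\vec v_i+\vec w_i=\vec0$, an edge in block $i$ contributes the following vector to the middle $t$ rows of $H\vec c^{\top}$:
\begin{equation*}
\begin{cases}
\vec u_i&\text{for the edges }\{0,1\},\{2,3\};\\
\vec v_i&\text{for the edges }\{0,2\},\{1,3\};\\
\vec w_i&\text{for the edges }\{0,3\},\{1,2\}.
\end{cases}
\end{equation*}
There are two cases.

{\it Case 1: a double edge.} Then $\vec u_i=\vec u_j$, $\vec v_i=\vec v_j$ or $\vec w_i=\vec w_j$ for some $i\ne j$, which is impossible.

{\it Case 2: a triangle.} Any two of its edges meet, so it has one edge of each of the three types. Then $\vec u_{i_1}+\vec v_{i_2}+\vec w_{i_3}=\vec0$ with distinct $i_1,i_2,i_3$, contradicting \eqref{eqTri}.
\end{proof}

\begin{theorem}\label{thmOpt}
Let $r\in\{2,3\}$ and $d\in\{7,8\}$. As $n\to\infty$, the largest dimension of a binary linear LRC with length $n$, locality $r$ and distance at least $d$ is
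\begin{equation*}
\frac{rn}{r+1}-\frac{\log_2n}{\log_23-\frac23}+O\bigl(\sqrt{\log n}\bigr).
\end{equation*}
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thmMain} with $m=1$. For the lower bound let $l=\lceil n/(r+1)\rceil$. By Lemma~\ref{lemKSS}, there is a tri-colored sum-free set of size $l$ in $\F_2^t$ with $t=c_1\log_2n+O(\sqrt{\log n})$. In the parity check matrix of $\mathcal C_r$, delete one column from each of $(r+1)l-n\le r$ blocks. This shortening preserves the locality and does not decrease the distance. The resulting code has length $n$ and dimension at least
\begin{equation*}
n-l-t-r\ge\frac{rn}{r+1}-t-r-1.\qedhere
\end{equation*}
\end{proof}

Reading each block of $\mathcal C_2$ as a symbol of $\F_4$ gives an additive code of distance at least four. So the exponent $c_1$ in Corollary~\ref{corAdd} is also best possible for additive quaternary codes.

\section{Conclusions}
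A rank argument in the $\mathcal L$-space improves the coefficient of $\log_2n$ in the sphere-packing bound for binary linear LRCs. The improvement holds for all $r\ge2$, all $d\ge7$ with $d\equiv0,3\pmod4$, and arbitrary repair groups. The new coefficient is exact for $d=7,8$ and $r=2,3$. For $d=7,8$ and $r\ge4$, the true coefficient lies between $c_1$ and $3/2$, and we have not determined it. We also do not know whether $c_m$ is attained for any $m\ge2$. For $d\equiv1,2\pmod4$, our results give the sphere-packing coefficient and no more.

\appendices
\section{Proof of Lemma~\ref{lemMes}}\label{appA}
Read the entries of a nonzero matrix row by row, and call the position of its first nonzero entry its leading position. By Gaussian elimination, exactly $D$ positions occur as leading positions in the given space. A row or a column contains at most $b$ of them, so at least $D/b$ rows and columns are needed to cover them all. By K\H{o}nig's theorem, there are $\rho\ge D/b$ leading positions $(i_1,j_1),\dots,(i_\rho,j_\rho)$ with $i_1<\dots<i_\rho$ and with distinct $j_1,\dots,j_\rho$.

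For $1\le a\le\rho$, take a matrix of the space with leading position $(i_a,j_a)$. Let $Q_a$ be its $\rho\times\rho$ submatrix on the chosen rows and columns. The first $a-1$ rows of $Q_a$ are zero. The $a$-th rows of the matrices $Q_a$, for $1\le a\le\rho$, have their first nonzero entries in different columns, so they are linearly independent. After multiplying all $Q_a$ on the right by the same invertible matrix, we may assume that the $a$-th row of $Q_a$ is the $a$-th unit vector.

We show by induction that some linear combination $S_a$ of $Q_1,\dots,Q_a$ has a nonsingular upper left $a\times a$ corner. Take $S_1=Q_1$. For $a\ge2$, the only nonzero entry in the $a\times a$ corner of $Q_a$ is at $(a,a)$. Adding $Q_a$ to $S_{a-1}$ therefore changes the determinant of the $a\times a$ corner by the determinant of the $(a-1)\times(a-1)$ corner of $S_{a-1}$, which is $1$. So one of $S_{a-1}$ and $S_{a-1}+Q_a$ can serve as $S_a$. The matrix of the space that corresponds to $S_\rho$ has rank at least $\rho$.

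\end{document}
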